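\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\pa}[1]{\left(#1\right)}
\newcommand{\jt}{\langle t\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ran}{Ran}

\title[Sharp Lieb--Robinson bounds for Bose--Hubbard Hamiltonians]{Sharp Lieb--Robinson bounds for Bose--Hubbard Hamiltonians via spacelike paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
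We determine the light cone of finite-range Bose--Hubbard type Hamiltonians in dimension $d$. Kuwahara, Vu, and Saito, and more recently Elgart and Lemm, bounded its radius by $t^d$ times a power of $\ln t$. We remove the logarithms. For initial states with at most $q$ bosons per site and $t\ge1$, restricting the dynamics to distance $L\ge Cqt^d$ costs at most $(Cqt^d/L)^{cL}$, which is optimal up to the constants. We also find the exact order of the radius when only single-site moments are controlled. For tails $e^{-n^\kappa}$ and $d\ge2$ it is $t^d(\ln t)^{1/\kappa}$. Under a bound on the $p$th moment, a light cone exists at all times if and only if $p\ge d-1$. Finally, for the time-independent Bose--Hubbard model in $d\ge2$, we lower the velocity exponent from $d-1$ to any number larger than $\max\{d/3,(d-1)/2\}$.
\end{abstract}
\maketitle

\section{Introduction}

The Lieb--Robinson bound \cite{LR} states that a local observable of a quantum spin system evolves, up to an error of the form $(vt/L)^{cL}$, as if the system ended at distance $L$ from its support. The velocity $v$ is proportional to the norm of the local interactions. For lattice bosons this norm is infinite, because the hopping amplitude grows with the occupation numbers. A propagation bound must therefore refer to a class of initial states, and it must account for the accumulation of bosons under the dynamics.

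For Bose--Hubbard type Hamiltonians, linear or almost linear light cones were first obtained for states with particle-free regions \cite{SHOE,FLS} and for stationary states \cite{KS,YL}. In one dimension, Yin and Lucas \cite{YL} also obtained a linear cone for matrix elements between states of bounded density. Kuwahara, Vu, and Saito \cite{KVS} treated general states of controlled density in every dimension. They bounded the radius of the cone by $t^d\,\mathrm{polylog}(t)$, gave a protocol that reaches distance $t^d$, and asked whether the logarithms can be removed; see \cite{LRu} for a review. Elgart and Lemm \cite{EL} found a shorter proof based on a path expansion. Their radius is $qt^d(\ln t)^8$ for states with at most $q$ bosons per site, and $t^d(\ln t)^{8+2/\kappa}$ for states with bounded $\tr(\rho e^{n_x^\kappa})$. Bounds under finitely many moment assumptions appear in \cite{DLL,KL} and, for long-range systems, in \cite{RSK}.

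In this paper we show that the two radii of \cite{EL} can be replaced by $qt^d$ and $t^d(\ln t)^{1/\kappa}$. The first is optimal in every dimension, and so is the decay that we obtain outside the cone. The second is optimal for $d\ge2$. So the answer to the question of \cite{KVS} depends on the state: no logarithm is needed for Mott states, while one is unavoidable for the class of states with stretched exponential tails. We also determine the light cone under a bound on a single moment $\tr(\rho n_x^p)$, for every $p\ge1$.

The protocols that attain these bounds use time-dependent interactions. Kuwahara and Lemm \cite{KL} asked whether the velocity $t^{d-1}$ can be improved for time-independent Hamiltonians. For translation-invariant systems and states of bounded energy density, with on-site repulsion $n^\alpha$ and $\alpha>d+1$, they obtained the velocity $t^{d/(\alpha-d-1)}$. They left open the standard model $\alpha=2$; see also \cite{KLR}. We improve the exponent for all $\alpha\ge2$ and $d\ge2$, without translation invariance, for states with bounded moments of all orders. For the standard model, the velocity bound drops from $t$ to $t^{2/3+\eta}$ in $d=2$, and from $t^2$ to $t^{1+\eta}$ in $d=3$.

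The proofs rest on a simple count. A signal that follows a path of length $L$ can only be accelerated by the bosons in a tube of radius about $t$ around the path, and there are $qLt^{d-1}$ of them. This suggests the velocity $qt^{d-1}$, provided that each boson helps only boundedly often. We enforce this by arranging the path expansion so that its vertices are \emph{spacelike separated} with respect to the speed of the particles. All the unbounded hopping terms along such a path can then be absorbed by a single exponential weight that is bounded per particle. The Hamiltonian is never truncated.

Several ingredients come from earlier work. Exact path expansions are due to Chen and Lucas \cite{CL}. Their derivation by iterating Duhamel's formula is from \cite{MLL} (see also \cite{RWW}) and was brought to bosons in \cite{EL}. Exponential tilting by number operators was used for particle transport in \cite{FLSZ}. The concatenation of short-time bounds follows \cite{KS}. Our lower bounds build on the accumulation protocol of \cite{KVS}. Moments of the local energy were recently used for lattice $\phi^4$ systems in \cite{SKK}. The spacelike expansion, the weights adapted to it, and the randomization of the protocol appear to be new.

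\section{Setup and main results}

Let $G=(\cV,\mathcal E)$ be a finite connected subgraph of $\Z^d$, with graph distance $d(x,y)$. We work on the bosonic Fock space over $\cV$, with the usual operators $b_x,b_x^*$ and $n_x=b_x^*b_x$. We write $\mathcal F_0$ for the dense subspace of vectors with finitely many particles, and $\cA_X$ for the bounded operators supported on $X\subset\cV$.

\subsection{Hamiltonian and dynamics}
Fix $D\in\N$. We call a Hamiltonian
\begin{equation}\label{eq:H}
H(t)=\sum_{x,y\in\cV}J_{xy}(t)b_x^*b_y+\sum_{\diam Z\le D}V_Z(t)
\end{equation}
\emph{admissible} if the following two conditions hold.
\begin{itemize}
\item The matrix $J(t)$ is Hermitian and measurable in $t$, $J_{xy}=0$ unless $0<d(x,y)\le D$, and $\sum_y|J_{xy}(t)|\le1$ for all $x$ and $t$.
\item $V_Z(t)$ is a real function of $(n_x)_{x\in Z}$ whose values are locally integrable in $t$.
\end{itemize}
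The hopping part of $H$ equals $\sum_xh_x$, where
\begin{equation}\label{eq:hx}
h_x(t)=\frac12\sum_y\pa{J_{xy}(t)b_x^*b_y+J_{yx}(t)b_y^*b_x}.
\end{equation}

Since $H(t)$ preserves the finite-dimensional sectors of fixed particle number, it has a unitary propagator $U(t,s)$. Identities that involve unbounded operators are understood as identities of forms on $\mathcal F_0$. We set
\[
\tau_{s,t}A=U(t,s)^*AU(t,s),\qquad \tau_t=\tau_{0,t}.
\]
We write $H_X$ for the sum of the terms in \eqref{eq:H} that are supported in $X$, and $\tau^X$ for its dynamics. We only consider $t\ge0$. Negative times, and the convention $UAU^*$ of \cite{EL}, are covered by time reversal, since $-H(t-\cdot)$ is admissible.

\subsection{Notation}
Constants $C,c>0$ depend only on $d$ and $D$ unless stated otherwise. We set $\jt=2+t$ and $[X]_r=\{x:d(x,X)\le r\}$. The upper bounds use the geometry of $G$ only through
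\begin{equation}\label{eq:vol}
|[\{z\}]_r|\le(2r+1)^d,\qquad \sum_xe^{-d(x,z)/r}\le Cr^d\qquad(r\ge1).
\end{equation}
For $f:\cV\to\mathbb R$ let $N(f)=\sum_xf(x)n_x$, and let $N_X=N(1_X)$. The projection onto the configurations with $n_x\le q$ for all $x$ is denoted by $\Pi_q$.

Throughout, $Y\neq\emptyset$ and $A\in\cA_Y$ with $\norm A\le1$. For $L\in\N$ and a density matrix $\rho$, we define
\[
\Delta_{t,L}=\tau_tA-\tau_t^{[Y]_L}A,\qquad
\varepsilon_\rho(t,L)=\norm{\rho^{1/2}\Delta_{t,L}\,\rho^{1/2}}_1,
\]
and $m_p=\max_x(\tr\rho n_x^p)^{1/p}$. We call $(A,Y)$ \emph{$L$-moderate} if $Y$ lies on a walk in $G$ of length at most $L$, and $A$ creates at most $L$ bosons. The latter means that $\chi_{N_Y>m+L}A\chi_{N_Y=m}=0$ for all $m$. A fixed local observable that creates boundedly many bosons is $L$-moderate for all large $L$.

\subsection{Main results}

\begin{theorem}[Main result]\label{thm:main}
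For every admissible $H$, all $q,L\in\N$, and all $t\ge0$,
\begin{equation}\label{eq:main}
\norm{\Pi_q\,\Delta_{t,L}\,\Pi_q}\le2|Y|\pa{\frac{Cq\,t\,\jt^{d-1}}{L}}^{\lfloor L/(12D)\rfloor}.
\end{equation}
If $(A,Y)$ is $L$-moderate, the same bound holds for $\norm{\Delta_{t,L}\Pi_q}$.
\end{theorem}

This is the Lieb--Robinson bound of a spin system with velocity $Cq\jt^{d-1}$. Its proof also covers states with unbounded occupation numbers.

\begin{corollary}[States with moment bounds]\label{cor:mom}
For every admissible $H$, every state $\rho$, every $p\ge1$, and $L\ge C\jt$,
\begin{equation}\label{eq:mom}
\varepsilon_\rho(t,L)\le C|Y|e^{-cL}+4|Y|^{1/2}\pa{\frac L{\jt}}^{\frac{d-1}2}\pa{\frac{Cm_p\jt^d}{L}}^{\frac p2}.
\end{equation}
If $\max_x\tr(\rho e^{n_x^\kappa})\le M$ for some $\kappa>0$, then for every $\beta>0$ there is $C'=C'(d,D,\kappa,M,\beta)$ such that
\begin{equation}\label{eq:stretched}
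\varepsilon_\rho(t,L)\le C'|Y|\jt^{-\beta}\qquad\text{for } L\ge C'\jt^d(\ln\jt)^{1/\kappa}.
\end{equation}
If $(A,Y)$ is $L$-moderate, both bounds also hold for $\norm{\Delta_{t,L}\,\rho}_1$.
\end{corollary}

To state that these bounds are sharp, fix $\epsilon\in(0,1/2)$ and a class of states. Its \emph{light cone radius} $L_*(t)\in\N\cup\{\infty\}$ is the least number such that $\varepsilon_\rho(t,L)\le\epsilon$ for all $L\ge L_*(t)$. Here we require the inequality for all $G$, all admissible $H$, all single-site $A$, and all $\rho$ in the class.

\begin{theorem}[Exact light cones]\label{thm:sharp}
The following hold for all sufficiently large $t$. The threshold and the implied constants may depend on $d,D,\epsilon,\kappa,p,M$, but not on $q$.
\begin{enumerate}
\item[(a)] For the class $\rho=\Pi_q\rho\Pi_q$, we have $L_*(t)\asymp qt^d$.
\item[(b)] For the class $\max_x\tr(\rho e^{n_x^\kappa})\le M$, with $M\ge4$, we have $L_*(t)\asymp t$ if $d=1$, and $L_*(t)\asymp t^d(\ln t)^{1/\kappa}$ if $d\ge2$.
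\item[(c)] For the class $m_p\le M$, with $p,M\ge1$, we have
\[
\begin{cases}
L_*(t)\asymp t^{\,1+\frac{(d-1)p}{p-d+1}},&p>d-1,\\
\ln L_*(t)\asymp t^{d-1},&p=d-1,\\
L_*(t)=\infty,&p<d-1.
\end{cases}
\]
\item[(d)] For all $q\in\N$ and $L\ge t$, there are $G$, an admissible $H$, and a single-site projection $A$ such that every $A'\in\cA_{[Y]_L}$ satisfies
\[
\norm{\Pi_q(\tau_tA-A')\Pi_q}\ge\tfrac13\min\{1,cqt^d/L\}^{6L}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The lower bounds only use nearest-neighbor hopping and on-site interactions. They hold for every approximant supported in $[Y]_L$. The logarithm in (b) is caused by correlations in the initial state, and it is absent for product states with an exponential moment (Remark \ref{rem:product}).
\end{remark}

The last result concerns time-independent Hamiltonians. The standard Bose--Hubbard model is the case $\alpha=2$.

\begin{theorem}[Time-independent Bose--Hubbard model]\label{thm:static}
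Let $d\ge2$, $\alpha\ge2$, $U_0\ne0$, and $\mu\in\mathbb R$. Let
\begin{equation}\label{eq:static}
H=\sum_{x,y}J_{xy}b_x^*b_y+\sum_x\pa{U_0n_x^\alpha+\mu n_x}
\end{equation}
be admissible and time-independent, and set $\theta=\max\{\frac d{\alpha+1},\frac{d-1}\alpha\}$. For all $\eta,\beta>0$ there is $p<\infty$, depending only on $d,\alpha,\eta,\beta$, such that
\[
\varepsilon_\rho(t,L)\le C'|Y|\jt^{-\beta}\qquad\text{for } L\ge2\jt^{1+\theta+\eta}.
\]
The constant $C'$ depends only on $d,D,\alpha,U_0,\eta,\beta$ and an upper bound for $m_p$.
\end{theorem}

We have $\theta<d-1$ in all cases. We do not claim that $\theta$ is optimal, and it remains open whether \eqref{eq:static} has a linear light cone.

\section{Bounds on particle transport}

Set $v=2e^{2D}$ and $\Phi(r)=r/(1+r)$. For a nonempty $\gamma\subset\cV$ and $u\ge0$, let
\[
g_{\gamma,u}(x)=\Phi\Big(e^{vu}\sum_{z\in\gamma}e^{-d(x,z)}\Big)\in[0,1].
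\]
A sequence $(x_j,s_j)_{j=1}^m$ with $s_1\le\dots\le s_m$ is \emph{spacelike} if
\begin{equation}\label{eq:spacelike}
d(x_j,x_k)>2v(s_k-s_j)\qquad\text{for all }j<k.
\end{equation}
Its sites are then distinct, and its subsequences are spacelike. The following estimate controls a product of arbitrarily many hopping terms by a weight that does not grow with their number.

\begin{proposition}[Products along spacelike sequences]\label{prop:product}
Let $U$ be the propagator of an admissible Hamiltonian. Let $(x_j,s_j)_{j=1}^m$, $m\ge0$, be spacelike, with $x_j\in\gamma$ and $s_j\in[0,b]$. Let $h_{x_j}$ be of the form \eqref{eq:hx}, possibly for a different admissible Hamiltonian, and set
\[
\Psi=U(b,s_m)h_{x_m}U(s_m,s_{m-1})\cdots h_{x_1}U(s_1,0).
\]
Then for $0<\lambda\le1/3$, $\sigma\in\{0,2\}$, and $\xi\in\mathcal F_0$,
\[
\norm{e^{\sigma\lambda N(g_{\gamma,b})}\Psi\xi}\le(C/\lambda)^m\norm{e^{\lambda N(g_{\gamma,b}+\sigma g_{\gamma,2b})}\xi}.
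\]
\end{proposition}

\subsection{Exponential weights}
We call a $C^1$ family of functions $f_s:\cV\to[0,\infty)$ \emph{receding} if
\[
2|f_s(x)-f_s(y)|\le-\partial_sf_s(x)\qquad\text{whenever }d(x,y)\le D.
\]
This property is preserved under linear combinations with nonnegative coefficients.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item[(i)] If $f_s$ is receding with values in $[0,1]$, then $\norm{e^{N(f_s)}U(s,s')\xi}$ is nonincreasing in $s$.
\item[(ii)] If $c_z\ge0$, then $f_s(x)=\Phi(e^{-vs}\sum_zc_ze^{-d(x,z)})$ is receding.
\item[(iii)] If $0\le f\le f'\le1$ and $f'-f\ge\delta>0$ on $[\{x\}]_D$, then
\[
\norm{e^{N(f)}h_x\xi}\le\delta^{-1}\norm{e^{N(f')}\xi}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have
\begin{equation}\label{eq:tilt}
e^{N(f)}b_x^*b_y=e^{f(x)-f(y)}b_x^*b_y\,e^{N(f)},
\end{equation}
and $e^{N(f)}$ commutes with every $V_Z$. Hence the anti-self-adjoint part of $e^{N(f)}He^{-N(f)}$ is $\sum_{x,y}J_{xy}\sinh(f(x)-f(y))b_x^*b_y$. For $\zeta=e^{N(f_s)}U(s,s')\xi$ this gives
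\begin{align*}
\tfrac12\partial_s\norm\zeta^2
&\le\sum_x\partial_sf_s(x)\norm{b_x\zeta}^2+\sum_{x,y}|J_{xy}||\sinh(f_s(x)-f_s(y))|\norm{b_x\zeta}\norm{b_y\zeta}\\
&\le\sum_x\Big(\partial_sf_s(x)+2\sum_y|J_{xy}||f_s(x)-f_s(y)|\Big)\norm{b_x\zeta}^2\le0.
\end{align*}
The second line uses the symmetry in $x,y$ and the bound $|\sinh u|\le2|u|$ for $|u|\le1$.

(ii) Let $r,r'$ be the arguments of $\Phi$ at $x,y$. If $d(x,y)\le D$, then $e^{-D}r\le r'\le e^Dr$, so
\[
|\Phi(r)-\Phi(r')|=\frac{|r-r'|}{(1+r)(1+r')}\le\frac{e^{2D}r}{(1+r)^2}=-\tfrac12\partial_sf_s(x).
\]

(iii) For $x\ne y$ we have $\norm{b_x^*b_y\zeta}\le\norm{(n_x+n_y)\zeta}$. By \eqref{eq:tilt}, each of the operators $e^{N(f)}b_x^*b_ye^{-N(f')}$ and $e^{N(f)}b_y^*b_xe^{-N(f')}$ with $0<d(x,y)\le D$ has norm at most $e\sup_{n\ge0}ne^{-\delta n}=\delta^{-1}$. The absolute values of the coefficients in \eqref{eq:hx} sum to at most $1$.
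\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:product}]
Put $s_0=0$ and $s_{m+1}=b$. For $1\le j\le m+1$ define
\[
F^j_s(x)=\sum_{k=j}^me^{v(s_k-s)-d(x,x_k)},\qquad f^j_s=\lambda\Phi(F^j_s)+\sigma\lambda g_{\gamma,2b-s}.
\]
Each $f^j$ is receding with values in $[0,1]$. By Lemma \ref{lem:weights}(i), the norm with weight $e^{N(f^j_s)}$ does not increase during $[s_{j-1},s_j]$.

At time $s_j$ we pass from $f^j$ to $f^{j+1}\le f^j$. Let $d(y,x_j)\le D$. By \eqref{eq:spacelike} and \eqref{eq:vol}, and because the sites $x_k$ are distinct,
\[
F^j_{s_j}(y)\le e^D\sum_{k\ge j}e^{-d(x_j,x_k)/2}\le C,\qquad F^j_{s_j}(y)-F^{j+1}_{s_j}(y)\ge e^{-D}.
\]
Thus $f^j_{s_j}-f^{j+1}_{s_j}\ge c\lambda$ on $[\{x_j\}]_D$. By Lemma \ref{lem:weights}(iii), the operator $h_{x_j}$ costs a factor $C/\lambda$. It remains to note that $f^{m+1}_b=\sigma\lambda g_{\gamma,b}$ and $f^1_0\le\lambda(g_{\gamma,b}+\sigma g_{\gamma,2b})$.
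\end{proof}

\subsection{Tubes}
Let $w_\gamma(x)=e^{-d(x,\gamma)/\jt}$. We have $\sum_{z\in\gamma}e^{-d(x,z)}\le Ce^{-d(x,\gamma)/2}$, and $\Phi(r)\le r^{2/\jt}$ because $2/\jt\le1$. Therefore
\begin{equation}\label{eq:gw}
g_{\gamma,u}\le Cw_\gamma\qquad\text{for }0\le u\le2t.
\end{equation}
Let $\gamma$ be a walk of length at most $L$, and let $r\ge1$. Then $\gamma$ is covered by at most $1+L/r$ balls of radius $r$ with centers $z_i\in\gamma$. Hence
\begin{equation}\label{eq:cover}
e^{-d(x,\gamma)/r}\le e\sum_ie^{-d(x,z_i)/r},\qquad \sum_xe^{-d(x,\gamma)/r}\le C(r+L)r^{d-1}.
\end{equation}
We define the \emph{tube density} as the diagonal operator
\begin{equation}\label{eq:nu}
\nu_{X,L,t}=\frac1L\max_\gamma N(w_\gamma),
\end{equation}
where $\gamma$ ranges over the walks of length at most $L$ in $[X]_{2L}$.

\section{Spacelike Duhamel expansion}

Fix $0\le a\le b$ and $B\in\cA_X$. Let $S(u)\subset\cV$ be a family of sets that decreases with $u$. In this section and the next, $\tau^S$ denotes the dynamics of
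\[
H^S(u)=\sum_{x\in S(u)}h_x(u)+\sum_ZV_Z(u).
\]
This Hamiltonian is admissible, with hopping matrix $\frac12J_{xy}(1_S(x)+1_S(y))$.

Consider $\tau^S_{s,b}B$. A term $V_Z$ with $Z$ disjoint from $X\cup[S(s)]_D$ commutes with $B$ and with all terms of $H^S(u)$ for $u\ge s$, so it drops out. Thus $\tau^S_{s,b}B$ is supported in $[X]_D\cup[S(s)]_{2D}$, and it depends only on the terms of $H$ inside this set. In particular,
\begin{equation}\label{eq:vanish}
[h_x(s),\tau^S_{s,b}B]=0\qquad\text{if }d(x,X)>2D\text{ and }d(x,S(s))>3D.
\end{equation}
For $S'\subset S$, differentiating $\tau^S_{s,u}\tau^{S'}_{u,b}B$ in $u$ gives Duhamel's formula
\begin{equation}\label{eq:duhamel}
\tau^S_{s,b}B-\tau^{S'}_{s,b}B=i\int_s^b\sum_{x\in S(u)\setminus S'(u)}\tau^S_{s,u}\big[h_x(u),\tau^{S'}_{u,b}B\big]\,du.
\end{equation}

\begin{lemma}[Path expansion]\label{lem:path}
Let $L\ge12D$ and $L\ge8v(b-a)$. Set $n=\lfloor L/(12D)\rfloor$ and $S_1=[X]_{L-2D}$. Then
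\begin{multline}\label{eq:path}
\tau_{a,b}B-\tau^{S_1}_{a,b}B=i^n\int_{a\le s_1\le\dots\le s_n\le b}\ \sum_{\vec x\in\mathcal P(\vec s)}\\
\tau_{a,s_1}\Big[h_{x_1}(s_1),\tau^{S_1}_{s_1,s_2}\Big[h_{x_2}(s_2),\dots\tau^{S_{n-1}}_{s_{n-1},s_n}\big[h_{x_n}(s_n),\tau^{S_n}_{s_n,b}B\big]\dots\Big]\Big]d\vec s,
\end{multline}
where the sets $S_j$ depend on the path. For every $\vec x\in\mathcal P(\vec s)$, the sequence $(x_j,s_j)$ is spacelike, and its sites lie on a walk of length at most $L$ in $[X]_{2L}$. Moreover, $|\mathcal P(\vec s)|\le|X|C^n$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:duhamel} with $S=\cV$ and $S'=S_1$. By \eqref{eq:vanish}, only sites $x_1$ with
\begin{equation}\label{eq:first}
L-2D<d(x_1,X)\le L+D
\end{equation}
contribute. We construct the later vertices so that
\begin{equation}\label{eq:step}
d(x_j,x_{j+1})\le3D+2v(s_{j+1}-s_j).
\end{equation}
These distances sum to at most $3Dn+2v(b-a)\le L/2$. Consequently all vertices satisfy $d(x_j,X)>2D$, and they lie on a walk as stated.

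Suppose that $j<n$ steps have been made, so that the innermost factor is $[h_{x_j}(s_j),\tau^{S_j}_{s_j,b}B]$. We switch off the hopping in a cone with apex $(x_j,s_j)$ by setting
\[
S_{j+1}(u)=\{x\in S_j(u):d(x,x_j)>3D+2v(u-s_j)\},\qquad u\ge s_j.
\]
By \eqref{eq:vanish}, $h_{x_j}(s_j)$ commutes with $\tau^{S_{j+1}}_{s_j,b}B$. We subtract this operator inside the commutator and apply \eqref{eq:duhamel}. This produces a time $s_{j+1}\ge s_j$, a site $x_{j+1}\in S_j(s_{j+1})\setminus S_{j+1}(s_{j+1})$, and the new innermost factor $[h_{x_{j+1}}(s_{j+1}),\tau^{S_{j+1}}_{s_{j+1},b}B]$. The site $x_{j+1}$ satisfies \eqref{eq:step}.

We now check \eqref{eq:spacelike}. By \eqref{eq:vanish}, the new factor vanishes unless $x_{j+1}$ is within distance $3D$ of $S_{j+1}(s_{j+1})$. We keep only such sites, and they satisfy $d(x_j,x_{j+1})>2v(s_{j+1}-s_j)$. For $i<j$ we have $x_{j+1}\in S_j(s_{j+1})\subset S_{i+1}(s_{j+1})$, and so $d(x_i,x_{j+1})>2v(s_{j+1}-s_i)$.

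Finally, by \eqref{eq:first}, \eqref{eq:step}, and \eqref{eq:vol}, the number of paths is at most
\[
|X|(4L+1)^d\prod_{j<n}\big(7D+4v(s_{j+1}-s_j)\big)^d\le|X|(4L+1)^d(7D)^{dn}e^{4dv(b-a)}.
\]
This is at most $|X|C^n$, because $8v(b-a)\le L\le24Dn$.
\end{proof}

\section{Bounding the expansion and completing the argument}

All our upper bounds follow from the next proposition. It allows the dynamics to be restricted during an arbitrary time window $[a,b]$.

\begin{proposition}\label{prop:key}
There is $C_0=C_0(d,D)\ge1$ with the following property. Let $H$ be admissible, $0\le a\le b\le t$, $L\in\N$, and $B\in\cA_X$ with $\norm B\le1$. Let $\nu_0\ge1$ and $P=\chi_{\nu_{X,L,t}\le\nu_0}$. Then
\begin{equation}\label{eq:key}
\norm{P\,\tau_{0,a}\pa{\tau_{a,b}B-\tau^{[X]_L}_{a,b}B}P}\le2|X|\pa{\frac{C_0\nu_0(b-a)}L}^{\lfloor L/(12D)\rfloor}.
\end{equation}
If $(B,X)$ is $L$-moderate, the projection on the left can be omitted.
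\end{proposition}

\begin{proof}
We take $C_0\ge8v$. The claim is then trivial unless the hypotheses of Lemma \ref{lem:path} hold. The operator $\tau^{S_1}_{a,b}B$ depends only on terms inside $[X]_L$, so it does not change if $H$ is replaced by $H_{[X]_L}$ during $[a,b]$. The modified Hamiltonian is again admissible. By the triangle inequality, it suffices to bound $\tau_{0,a}(\tau_{a,b}B-\tau^{S_1}_{a,b}B)$ by half the right side of \eqref{eq:key}, for every admissible $H$.

Fix a path in \eqref{eq:path}, and let $\gamma$ be the walk that contains it. Let $\widetilde U$ be the propagator of the admissible Hamiltonian that equals $H$ on $[0,s_1)$ and $H^{S_j}$ on $[s_j,s_{j+1})$, where $s_{n+1}=b$. For $I\subset\{1,\dots,n\}$, let $\Psi_I$ be the product from Proposition \ref{prop:product}, formed with $\widetilde U$ and the operators $h_{x_j}(s_j)$, $j\in I$. Expanding the commutators writes $\tau_{0,a}$ of the integrand as
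\[
\sum_I\pm\,\Psi_{I^c}^*B\Psi_I.
\]

Let $\lambda=1/(3\nu_0)$, and let $\phi,\psi\in\mathcal F_0\cap\Ran P$ be unit vectors. On $\Ran P$ we have $\lambda N(w_\gamma)\le L$. So Proposition \ref{prop:product} with $\sigma=0$, together with \eqref{eq:gw}, gives
\begin{equation}\label{eq:term}
|\langle\Psi_{I^c}\phi,B\Psi_I\psi\rangle|\le(C\nu_0)^ne^{CL}.
\end{equation}
We sum over the $2^n$ sets $I$ and the at most $|X|C^n$ paths, and we integrate over the simplex. Since $n!\ge(n/e)^n$ and $L\le24Dn$, the result is at most
\[
|X|(C\nu_0)^ne^{CL}\frac{(b-a)^n}{n!}\le|X|\pa{\frac{C_0\nu_0(b-a)}L}^n.
\]
This proves \eqref{eq:key}.

Now let $(B,X)$ be $L$-moderate. We show that \eqref{eq:term} holds for all unit vectors $\phi\in\mathcal F_0$. Let $\gamma_0\supset X$ be a walk of length at most $L$, and put $\gamma'=\gamma\cup\gamma_0$ and $g=g_{\gamma',b}$. The operator $\Psi_{I^c}^*$ has the form in Proposition \ref{prop:product}, for the time-reversed Hamiltonian and the reversed sequence, which is spacelike. Hence
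\[
\norm{\Psi_{I^c}^*B\Psi_I\psi}\le(C/\lambda)^{n-|I|}\norm{e^{\lambda N(g)}B\Psi_I\psi}.
\]
For $\xi,\xi'\in\mathcal F_0$, the function $z\mapsto z^L\langle\xi',z^{-N_X}Bz^{N_X}\xi\rangle$ is a polynomial, and it is bounded by $\norm\xi\norm{\xi'}$ on $|z|=1$. The maximum principle at $z=e^{-\lambda}$ gives $\norm{e^{\lambda N_X}Be^{-\lambda N_X}}\le e^{\lambda L}$. Since $\frac12\le g\le1$ on $X$, we have
\[
N(g)\le N_X+N(g1_{X^c})\le2N(g),
\]
and $N(g1_{X^c})$ commutes with $B$. It follows that
\[
\norm{e^{\lambda N(g)}B\Psi_I\psi}\le e^{\lambda L}\norm{e^{2\lambda N(g)}\Psi_I\psi}\le(C/\lambda)^{|I|}e^{CL}.
\]
The last step uses Proposition \ref{prop:product} with $\sigma=2$, then \eqref{eq:gw} and $w_{\gamma'}\le w_\gamma+w_{\gamma_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $C$ large, \eqref{eq:main} is trivial unless $L\ge12$ and $L\ge2t$, in which case $L\ge\jt$. Then \eqref{eq:cover} gives $\nu_{Y,L,t}\le Cq\jt^{d-1}$ on $\Ran\Pi_q$. Apply Proposition \ref{prop:key} with $X=Y$, $a=0$, and $b=t$.
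\end{proof}

\section{Proof of Corollary \ref{cor:mom} and of the upper bounds in Theorem \ref{thm:sharp}}

Let $P$ be a projection and $\norm B\le2$. Inserting $P+(1-P)$ and using the Cauchy--Schwarz inequality for the Hilbert--Schmidt norm, we get
\begin{equation}\label{eq:split}
\begin{aligned}
\norm{\rho^{1/2}B\rho^{1/2}}_1&\le\norm{PBP}+4(\tr\rho(1-P))^{1/2},\\
\norm{B\rho}_1&\le\norm{BP}+2(\tr\rho(1-P))^{1/2}.
\end{aligned}
\end{equation}
So we need to estimate the probability of a large tube density.

\begin{lemma}\label{lem:numom}
Let $L\ge\jt$, $p\ge1$, and $X\subset[Y]_L$. Then
\[
\tr\rho\,\nu_{X,L,t}^p\le|Y|\pa{L/\jt}^{d-1}\pa{Cm_p\jt^{d-1}}^p.
\]
\end{lemma}

\begin{proof}
Every walk in \eqref{eq:nu} lies in $[Y]_{3L}$, so $w_\gamma(x)\le e^{-d(x,\gamma)/L}\le e^{3-d(x,Y)/L}$. By H\"older's inequality and \eqref{eq:cover},
\[
N(w_\gamma)^p\le\pa{CL\jt^{d-1}}^{p-1}\sum_xe^{3-d(x,Y)/L}n_x^p.
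\]
The right side does not depend on $\gamma$, and the expectation of the sum is at most $C|Y|L^dm_p^p$. Divide by $L^p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mom}]
Take $\nu_0=L/(eC_0\jt)\ge1$ in Proposition \ref{prop:key}. Then \eqref{eq:split}, Lemma \ref{lem:numom}, and Markov's inequality give \eqref{eq:mom} and its one-sided version.

If $\tr(\rho e^{n_x^\kappa})\le M$ for all $x$, then $m_p\le M(p/\kappa)^{1/\kappa}$. Put $y=L/\jt^d$, and choose $p=c'y^\kappa$ with $c'$ so small that $Cm_p/y\le e^{-2}$. For $L$ as in \eqref{eq:stretched} we have $p\ge1$, and the second term of \eqref{eq:mom} is at most
\[
4|Y|^{1/2}\pa{y\jt^{d-1}}^{(d-1)/2}e^{-c'y^\kappa}.
\]
This implies \eqref{eq:stretched}.
\end{proof}

\begin{remark}\label{rem:product}
Let $\rho$ be a product state with $\tr(\rho e^{\delta n_x})\le M$ for all $x$ and some $\delta>0$, such as a coherent state of bounded amplitude. By Jensen's inequality, $\tr(\rho e^{\delta N(w_\gamma)})\le M^{\sum_xw_\gamma(x)}$. There are at most $|Y|C^L$ walks in \eqref{eq:nu}. For $L\ge\jt$, a union bound therefore gives $\nu_{Y,L,t}\le C'\jt^{d-1}$ outside an event of probability $|Y|e^{-L}$, where $C'=C'(d,\delta,M)$. Hence $\varepsilon_\rho(t,L)\le C|Y|e^{-cL}$ for $L\ge eC_0C'\jt^d$.
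\end{remark}

Theorem \ref{thm:main} and Corollary \ref{cor:mom} contain all upper bounds in Theorem \ref{thm:sharp}, except for the case $p=d-1$. (For (b) with $d=1$, use \eqref{eq:mom} with $p=1$.) For the remaining case we divide the time interval.

Let $t_i=t(1-i/K)$ for $0\le i\le K$. Choose sets $X_i$ and radii $L_i$ with
\[
Y\subset X_1,\qquad [X_i]_{L_i}\subset X_{i+1},\qquad [X_K]_{L_K}\subset[Y]_L.
\]
Define $A_0=A$ and $A_i=\tau^{[X_i]_{L_i}}_{t_i,t_{i-1}}A_{i-1}$. Then $A_{i-1}\in\cA_{X_i}$ and
\begin{equation}\label{eq:tele}
\tau_tA-A_K=\sum_{i=1}^K\tau_{0,t_i}\pa{\tau_{t_i,t_{i-1}}-\tau^{[X_i]_{L_i}}_{t_i,t_{i-1}}}A_{i-1}.
\end{equation}
The same identity holds for $H_{[Y]_L}$, with the same operators $A_i$. Thus $\Delta_{t,L}$ is the difference of two sums of the form \eqref{eq:tele}.

\begin{proof}[Proof of the upper bound for $p=d-1$]
Let $|Y|=1$ and $2^K\ge\jt$. Consider the $4K$ scales $K<k\le5K$, and set $\nu_k=\nu_{[Y]_{2^k},2^k,t}$. By Lemma \ref{lem:numom},
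\[
(\tr\rho\,\nu_k^p)^{1/p}\le CM\jt^{d-2}2^k.
\]
Call the scale $k$ \emph{bad} for a configuration if $\nu_k>\Lambda\jt^{d-2}2^k$. We choose $\Lambda\ge1$, independent of $t$, so that each scale is bad with probability at most $\epsilon^2/256$. Let $P$ project onto the configurations with at most $K$ bad scales. By Markov's inequality, $\tr\rho(1-P)\le\epsilon^2/64$.

Write $P=\sum_FP_F$, where $F$ is the set of bad scales. There are at most $16^K$ terms. Given $F$ and $F'$, choose scales $k_1<\dots<k_K$ outside $F\cup F'$, and use \eqref{eq:tele} with $X_i=[Y]_{2^{k_i}}$ and $L_i=2^{k_i}$. This is possible for all $L\ge2^{5K+1}$.

Now take $K=\lceil eC_0\Lambda\jt^{d-1}\rceil$. Each window has length $t/K$, so the base of the power in \eqref{eq:key} is at most $1/e$. Hence $\norm{P_F\Delta_{t,L}P_{F'}}\le CKe^{-c2^K}$. By \eqref{eq:split},
\[
\varepsilon_\rho(t,L)\le CK\,256^Ke^{-c2^K}+\epsilon/2\le\epsilon
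\]
for large $t$. Therefore $L_*(t)\le2^{5K+1}$.
\end{proof}

\section{Signalling protocols and the lower bounds in Theorem \ref{thm:sharp}}

As in \cite{KVS}, we collect bosons on lines and then send a signal along these lines. To keep the single-site moments small, we populate only one randomly chosen route. A single Hamiltonian must then work for all routes at once.

\subsection{Gates}
For integers $a,b\ge0$ and an edge $\{x,y\}$, consider
\[
b_x^*b_y+b_y^*b_x+\Omega\pa{\varphi_a(n_x)-\varphi_b(n_y)},\qquad\varphi_a(n)=n-\chi_{n>a}.
\]
The potential energies of the states $|a'+1,b'\rangle$ and $|a',b'+1\rangle$ differ by $\Omega(\chi_{a'\ne a}+\chi_{b'\ne b})$. In the interaction picture, every transition other than $|a+1,b\rangle\leftrightarrow|a,b+1\rangle$ therefore oscillates with frequency at least $\Omega$. Let $\Omega\to\infty$ with $\Omega s\in2\pi\Z$. An integration by parts shows that, in each particle number sector, the propagator over time $s$ converges to the rotation of these two states by the angle $s\sqrt{(a+1)(b+1)}$. All other Fock states are fixed in the limit.

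We call the rotation by $\pi/2$ the \emph{$(a,b)$-gate}. Up to phases, it exchanges the two states. Gates on disjoint edges can run in parallel within an admissible Hamiltonian. Our protocols involve finitely many gates and particles, so they can be realized to any accuracy with finite $\Omega$. We describe the ideal gates and ignore phases.

We will use that
\[
\frac\pi2\sum_{a=0}^{m-1}\frac1{\sqrt{(a+1)(m-a)}}\le\frac\pi2\int_0^{m+1}\frac{du}{\sqrt{u(m+1-u)}}<5,
\]
which follows from convexity; compare \cite{KVS,RSK}. It shows that a given Fock state on an edge can be turned into any other one with the same particle number in time $5$. In a cube of side $R$, sweeping along one coordinate after the other moves all bosons of a given Fock state to a corner in time $5dR$. Running such a sweep backwards, we can turn a given Fock state of the cube into any other one with the same particle number in time $10dR$. This procedure leaves an empty cube empty.

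\subsection{Transmission along an unknown route}
Let $R\ge3$ be odd, and let $K,q_0,\dots,q_K\in\N$. For $z\in\N_0^d$, let $Q_z$ be the cube of side $R$ centered at $Rz$, and call $|z|_1$ its \emph{level}. Let $G$ be a box that contains all cubes of level at most $K$, and let $Y=\{0\}$.

A \emph{route} is a sequence $\omega=(z_0,\dots,z_K)$ with $z_0=0$ and $z_{k+1}-z_k\in\{e_1,\dots,e_d\}$. Let $\psi_\omega$ be the Fock state with $q_k$ bosons on each site of $Q_{z_k}$, for $0\le k\le K$, and no other bosons. Let $\psi'_\omega$ be the same state with $Q_{z_K}$ emptied. The two states agree on $[Y]_{RK/2}$.

\begin{lemma}\label{lem:route}
Suppose that
\begin{equation}\label{eq:budget}
\sum_{k=0}^Kq_k^{-1}\le2R^{d-1},
\end{equation}
and let $\delta>0$ and $t\ge CR$. There are an admissible $H$ and a projection $A\in\cA_Y$ such that, for every route $\omega$,
\[
\langle\psi_\omega,(\tau_tA)\psi_\omega\rangle-\langle\psi'_\omega,(\tau_tA)\psi'_\omega\rangle\ge1-\delta.
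\]
\end{lemma}

\begin{proof}
Let $\Sigma_z\subset Q_z$ be the union of the $d$ coordinate lines through the center. In time $10dR$, and in all cubes in parallel, we run the rearrangement that spreads the $q_kR^d$ bosons of a filled cube of level $k$ as evenly as possible over $\Sigma_z$. Each site of $\Sigma_z$ then carries at least $q_kR^{d-1}/(2d)$ bosons if the cube was filled.

For $x\in\Sigma_z$, let $M_x$ be this occupation number, except that we subtract one at the centers of level $K$. We regard the extra boson at such a center as a \emph{marker}. So $\psi_\omega$ now has a marker at $Rz_K$, and $\psi'_\omega$ has none.

From now on, we use the $(M_x,M_y)$-gate on each edge $\{x,y\}$. If both sites lie in filled cubes, this gate moves a marker from either site to the other, and it does nothing in the absence of a marker. If one of the sites lies in an empty cube, the gate does nothing. Indeed, either both sites are empty, or the edge joins two cubes, in which case $M_x,M_y\ge1$.

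For two adjacent cubes, consider the segment between their centers and the following operation:
\begin{enumerate}
\item apply the gates on both halves of the segment, from the centers outwards;
\item apply the gate on the middle edge, which joins the cubes;
\item apply the gates of step (1) in reverse order.
\end{enumerate}
If both cubes are filled, this moves a marker from one center to the other. If one of them is empty, step (2) is trivial and step (3) undoes step (1). Between levels $k$ and $k-1$, the operation takes time at most $CR^{2-d}(q_k^{-1}+q_{k-1}^{-1})$.

For $k=K,\dots,1$, and for $i=1,\dots,d$ in turn, we apply this operation to all pairs $(Q_z,Q_{z-e_i})$ with $|z|_1=k$ and $z_i\ge1$. For fixed $k$ and $i$ the segments are disjoint, so they can be treated in parallel. At most one cube per level is filled, and hence the marker moves from $Rz_k$ to $Rz_{k-1}$. By \eqref{eq:budget}, it arrives at the origin by time $CR$. We set $H=0$ afterwards and take $A=\chi_{n_0=M_0+1}$.
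\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:sharp}]
Choose the route by P\'olya's urn, so that $z_{k+1}=z_k+e_i$ with probability $((z_k)_i+1)/(k+d)$. By induction, $z_k$ is uniformly distributed over the $\ell_k=\binom{k+d-1}{d-1}$ points of level $k$. Let $\rho$ and $\rho'$ be the corresponding mixtures of the states $\psi_\omega$ and $\psi'_\omega$. In either mixture, a site of level $k$ carries $q_k$ bosons with probability at most $1/\ell_k$ and is empty otherwise.

Let $R\asymp t$ be the largest odd integer allowed in Lemma \ref{lem:route}. For $L\le RK/2$, the operator $\tau_t^{[Y]_L}A$ has the same expectation in $\rho$ and $\rho'$. Therefore
\[
1-\delta\le\varepsilon_\rho(t,L)+\varepsilon_{\rho'}(t,L).
\]
Taking $\delta<1-2\epsilon$, we obtain $L_*(t)\ge\lfloor RK/2\rfloor$ whenever \eqref{eq:budget} holds and $\rho,\rho'$ belong to the class. It remains to choose $q_k$ and $K$. Below, $c'>0$ is a small constant that may depend on $\kappa$ or $p$.

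(a) Take $q_k=q$ and $K=qR^{d-1}$. With $q=1$, this also settles (b) and (c) for $d=1$. From now on let $d\ge2$ in (b) and (c).

(b) Take $q_k=\max\{1,\lfloor(\ln\ell_k)^{1/\kappa}\rfloor\}$, so that $\tr(\rho e^{n_x^\kappa})\le1+e$. The sum in \eqref{eq:budget} is $O(K(\ln K)^{-1/\kappa})$. Hence we may take $K=\lfloor c'R^{d-1}(\ln R)^{1/\kappa}\rfloor$.

(c) Take $q_k=\lfloor\ell_k^{1/p}\rfloor\ge c'(k+1)^{(d-1)/p}$, so that $m_p\le1$. If $p>d-1$, the sum is $O(K^{1-(d-1)/p})$, and we take $K=\lfloor c'R^{(d-1)p/(p-d+1)}\rfloor$. If $p=d-1$, the sum is $O(\ln K)$, and we take $K=\lfloor\exp(c'R^{d-1})\rfloor$. If $p<d-1$, the series converges, so every $K$ is allowed once $R$ is large.

(d) Here let $R$ be the largest odd integer with $10dR\le t/2$. Take $q_k=q$ and $K=\lceil2L/R\rceil$, so that $2L\le KR\le3L$, and let $\omega$ be the straight route along $e_1$. After the rearrangement, go through the $KR$ edges from $KRe_1$ to the origin in order. On each edge, run the gate until it is complete or until time $t/(6L)$ has passed. Each rotation angle is at least $\min\{\pi/2,cqt^d/L\}$. The marker reaches the origin with probability equal to the product of the squared sines of these angles, which is at least $\min\{1,cqt^d/L\}^{6L}$. The state $\psi'_\omega$ has no marker. Both $\psi_\omega$ and $\psi_\omega'$ lie in $\Ran\Pi_q$, and they give the same expectation to every $A'\in\cA_{[Y]_L}$. This proves (d), where the factor $\frac13$ in place of $\frac12$ allows for finite $\Omega$.
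\end{proof}

\section{Proof of Theorem \ref{thm:static}}

For \eqref{eq:static}, the energy also moves at bounded speed, and this limits the accumulation of bosons more strongly than particle transport does. In this section, constants may also depend on $\alpha$ and $U_0$. We write $T=\jt$ and
\[
W_z=\sum_xe^{-d(x,z)/T}(n_x^\alpha+1).
\]

\begin{lemma}[Bound on energy transport]\label{lem:energy}
For $H$ as in \eqref{eq:static}, $k\in\N$, $z\in\cV$, $|s|\le t$, and $\xi\in\mathcal F_0$,
\[
\norm{W_z^ke^{-isH}\xi}\le C_k\norm{W_z^k\xi}.
\]
\end{lemma}

\begin{proof}
We may assume that $\mu=0$, because the total particle number commutes with $H$ and $W_z$. Replacing $(H,s)$ by $(-H,-s)$, we may also assume that $U_0>0$. Let $w(x)=e^{-d(x,z)/T}$. For $\Lambda\ge1$ to be chosen, set
\[
W=\sum_xw(x)(U_0n_x^\alpha+\Lambda),\qquad E=W+\sum_xw(x)h_x.
\]
We regard $W$ as a function of the configuration $\mathbf n$. If $\mathbf n'$ differs from $\mathbf n$ by at most two hops, then $W(\mathbf n')\le CW(\mathbf n)$, uniformly in $\Lambda$ and $T$.

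Suppose that $O=\pm O^*$ connects only such pairs of configurations, and that $\sum_{\mathbf n'}|O_{\mathbf n'\mathbf n}|\le\delta W(\mathbf n)$. The entries of $W^jOW^{-j-1}$ are then bounded by $C_j|O_{\mathbf n'\mathbf n}|/\max\{W(\mathbf n),W(\mathbf n')\}$. The Schur test gives
\begin{equation}\label{eq:schur}
\norm{W^jOW^{-j-1}}\le C_j\delta,\qquad j\ge0.
\end{equation}

We first apply this to $O=E-W$. Its column sums are at most $C\sum_xw(x)n_x\le C\Lambda^{-1/2}W$. Fix $\Lambda$ so large that the bound in \eqref{eq:schur} is at most $\frac12$ for all $j<k$. For these $j$,
\begin{equation}\label{eq:equiv}
\tfrac12\norm{W^{j+1}\xi}\le\norm{W^jE\xi}\le\tfrac32\norm{W^{j+1}\xi}.
\end{equation}
By iteration, the norms $\norm{W^jE^{l-j}\xi}$ with $0\le j\le l$ are comparable to each other, for every $l\le k$.

Next, let $H_x=U_0n_x^\alpha+h_x$, so that $H=\sum_xH_x$. We apply \eqref{eq:schur} to
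\[
O=[H,E]=\frac12\sum_{d(x,y)\le2D}\pa{w(y)-w(x)}[H_x,H_y].
\]
In this sum, $|w(y)-w(x)|\le Cw(x)/T$. A hop changes $n_x^\alpha$ by at most $C(n_x+1)^{\alpha-1}$, and its amplitude is at most the number of bosons on the two sites involved. Since $\alpha\ge2$, the column sums of $[H_x,H_y]$ are at most $C\sum_{d(u,x)\le3D}(n_u^\alpha+1)$. So \eqref{eq:schur} holds with $\delta=C/T$. Together with \eqref{eq:equiv}, this yields
\[
\norm{[H,E^k]\xi}\le\sum_{j=0}^{k-1}\norm{E^j[H,E]E^{k-1-j}\xi}\le\frac{C_k}T\norm{E^k\xi}.
\]
Gr\"onwall's inequality gives $\norm{E^ke^{-isH}\xi}\le e^{C_k}\norm{E^k\xi}$ for $|s|\le T$. The lemma follows from \eqref{eq:equiv}, since the diagonal operators $W$ and $W_z$ are comparable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:static}]
Since $\varepsilon_\rho\le2$, we may assume that $t$ is large. We use \eqref{eq:tele} with
\[
K=\lceil t\rceil,\qquad L_i=\ell=\lceil T^{\theta+\eta}\rceil,\qquad X_i=[Y]_{(i-1)\ell}.
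\]
This is allowed because $K\ell\le2T^{1+\theta+\eta}\le L$. Lemma \ref{lem:energy} also applies to $H_{[Y]_L}$, because the missing on-site terms commute with $H_{[Y]_L}$ and with $W_z$. It therefore suffices to bound the sum \eqref{eq:tele} for $H$.

Let $\rho_i=e^{-it_iH}\rho\, e^{it_iH}$. Let $P$ project onto the configurations with $W_z\le T^{d+\eta}$ for all $z\in[Y]_{(K+1)\ell}$. By Minkowski's inequality and \eqref{eq:vol},
\[
(\tr\rho W_z^{2k})^{1/(2k)}\le CT^d(1+m_{2k\alpha}^\alpha).
\]
Lemma \ref{lem:energy}, Markov's inequality, and a union bound over $z$ give
\begin{equation}\label{eq:prob}
\tr\rho_i(1-P)\le C_k'|Y|(T\ell)^dT^{-2k\eta},
\end{equation}
where $C_k'$ also depends on $m_{2k\alpha}$.

Let $\gamma$ be a walk of length at most $\ell$ in $[X_i]_{2\ell}$. On $\Ran P$, H\"older's inequality and \eqref{eq:cover}, used with $r=3$ and with $r=T$, give
\[
\sum_xe^{-d(x,\gamma)/3}n_x\le(C\ell)^{1-1/\alpha}\pa{e(1+\ell/T)T^{d+\eta}}^{1/\alpha}.
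\]
We have $\langle1\rangle=3$, $d-\theta\le\alpha\theta$, and $d-1\le\alpha\theta$. Hence, on $\Ran P$,
\[
\nu_{X_i,\ell,1}\le C\pa{T^{d+\eta}/\ell+T^{d-1+\eta}}^{1/\alpha}\le CT^{\theta+\eta/2}\le\frac\ell{eC_0}
\]
for large $t$.

Let $B_i=(\tau_{t/K}-\tau^{[X_i]_\ell}_{t/K})A_{i-1}$, so that the $i$th term of \eqref{eq:tele} is $\tau_{t_i}B_i$. Proposition \ref{prop:key} on the time interval $[0,1]$ gives $\norm{PB_iP}\le C|Y|(T\ell)^de^{-c\ell}$. By \eqref{eq:split} and \eqref{eq:prob},
\begin{align*}
\norm{\rho^{1/2}(\tau_{t_i}B_i)\rho^{1/2}}_1&=\norm{\rho_i^{1/2}B_i\rho_i^{1/2}}_1\\
&\le C|Y|(T\ell)^de^{-c\ell}+4\pa{C_k'|Y|(T\ell)^d}^{1/2}T^{-k\eta}.
\end{align*}
Summing over $i\le K$ and choosing $k$ large proves the theorem, with $p=2k\alpha$.
\end{proof}

\end{document}
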